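\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\iocro}{\mbox{iocr-$0$}}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Strong Hanani-Tutte for the Klein Bottle,\\ and Its Failure on Almost All Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph embeds in the Klein bottle whenever it has a drawing there in which no two independent edges cross oddly. The corresponding statement is false for every orientable surface of genus at least $3$, and for every non-orientable surface of sufficiently large genus.
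\end{abstract}

\section{Introduction}

Edges without a common endpoint are called \emph{independent}. An \emph{independently even} drawing, or \emph{\iocro-drawing}, is one in which the number of crossings between any two independent edges is even. The Hanani-Tutte theorem~\cite{H34,T70} says that only planar graphs have such drawings in the plane. We say that the theorem \emph{holds on a surface} $S$ if every graph with an \iocro-drawing on $S$ embeds in $S$.

Write $M_g$ for the sphere with $g$ handles and $N_h$ for the sphere with $h$ crosscaps. The theorem holds on the projective plane~\cite{PSS09,CKPPT17}, and Fulek, Pelsmajer and Schaefer~\cite{FPS} proved it for the torus. It fails on $M_g$ for $g\ge4$~\cite{FK19}. The surfaces left open in~\cite{FPS} are $M_2$, $M_3$, and all $N_h$ with $h\ge2$. We settle all but finitely many of them.

\begin{theorem}\label{thm:klein}
Every graph with an \iocro-drawing on the Klein bottle embeds in the Klein bottle.
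\end{theorem}

Thus the Hanani-Tutte theorem holds on every closed surface of non-negative Euler characteristic. It cannot be extended much further.

\begin{theorem}\label{thm:three}
The Hanani-Tutte theorem fails on $M_g$ for every $g\ge3$.
\end{theorem}

\begin{theorem}\label{thm:nonor}
There is an $h_0$ such that, for every $h\ge h_0$, some graph of Euler genus greater than $h$ has an \iocro-drawing on $N_h$.
\end{theorem}

To our knowledge these are the first counterexamples on non-orientable surfaces. Theorem~\ref{thm:nonor} disproves the conjecture of Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} that \iocro-drawings require the same Euler genus as embeddings. We do not obtain a complete classification. The double torus remains open, as the only orientable case, and so do the surfaces $N_h$ with $3\le h<h_0$. We have not computed a value for $h_0$.

To prove Theorem~\ref{thm:klein}, we turn each of the two crosscaps into a signature on the edges. If one of the signatures has two disjoint odd cycles, an argument from~\cite{FPS} gives an embedding (Section~\ref{sec:redraw}). Otherwise a structure theorem for signed graphs embeds most of the graph in the projective plane, and we show that the other crosscap suffices for the rest (Sections~\ref{sec:min} and~\ref{sec:klein}). The counterexamples come from binary linear codes. They are constructed in Section~\ref{sec:counter}, which does not depend on Sections~\ref{sec:redraw}--\ref{sec:klein}.

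\subsection{Known Results}

The genus-$4$ counterexample of Fulek and Kyn\v{c}l~\cite{FK19} starts from a toroidal drawing of $K_{3,4}$. It fixes rotations by means of a large grid, and bounds the genus by counting faces. We reuse both ideas. We also use the description of \iocro-drawings by crosscap vectors and matrix ranks from~\cite{SS13,FK19b}.

The \emph{$\Z_2$-genus} of a graph is the least $g$ such that the graph has an \iocro-drawing on $M_g$. By~\cite{FK19}, the genus can exceed the $\Z_2$-genus by a factor of $5/4$. Theorem~\ref{thm:gap} raises this factor to $7/3-o(1)$.

For Theorem~\ref{thm:nonor} we need a large code on the edges of a point-line incidence graph. Such codes were studied, for other purposes, by Dinur, Liu and Zhang~\cite{DLZ} with Reed-Solomon constraints at the vertices, and by Gulshen and Kaufman~\cite{GK} with self-dual Reed-Muller constraints. Both papers find dimensions well above what counting constraints predicts. Our choice of constraints is different.

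\section{Terminology and Basic Properties}

Graphs are simple unless stated otherwise, and \emph{disjoint} means vertex-disjoint. The \emph{Euler genus} of $M_g$ is $2g$, and that of $N_h$ is $h$; see~\cite{MT01} for background. We write $\cro(e,f)\in\F_2$ for the parity of the number of crossings between $e$ and $f$.

We use the standard redrawing operations described in~\cite[Section~2]{FPS}. An \emph{$(e,v)$-move} pulls the edge $e$ over the vertex $v$, or winds it once around $v$ if $v$ is an end of $e$. It changes $\cro(e,f)$ for exactly the edges $f\neq e$ at $v$, and preserves all rotations. A \emph{flip} exchanges two consecutive edges in a rotation and changes their crossing parity. Self-crossings of edges are always removed by smoothing.

\begin{theorem}[Unified Hanani-Tutte~\cite{FKP17}]\label{thm:unified}
A graph with an \iocro-drawing in the plane has a plane embedding with the same rotation at every vertex whose incident edges pairwise cross evenly.
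\end{theorem}

\paragraph{Signatures.}
A \emph{signature} of $G$ is a map $\alpha\colon E(G)\to\F_2$, extended additively to paths and cycles. A cycle $C$ is \emph{$\alpha$-odd} if $\alpha(C)=1$, and a subgraph without such cycles is \emph{$\alpha$-balanced}. \emph{Switching} at $v$ changes $\alpha$ on all edges at $v$. It preserves the parity of cycles, and can be used to make $\alpha$ vanish on any given balanced subgraph. We say that $\alpha$ is \emph{blocked} (by $v$) if $G-v$ is $\alpha$-balanced for some vertex $v$.

The next result is a weak form of Slilaty's theorem~\cite[Theorem~1.2]{S07}, which goes back to Lov\'asz; see also~\cite[Theorem~1.2]{CP}.

\begin{theorem}[Slilaty]\label{thm:slilaty}
Let $\Sigma$ be a connected loopless multigraph with a signature that is not blocked and has no two disjoint odd cycles. Suppose that parallel edges have different signs. Then one of the following holds.
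\begin{itemize}
\item[$(i)$] $\Sigma$ embeds in the projective plane so that a cycle is contractible if and only if it is even.
\item[$(ii)$] $\Sigma$ is $K_5$, and all its triangles are odd.
\item[$(iii)$] Some non-empty $Y\subseteq V(\Sigma)$ with $|V(\Sigma)\setminus Y|\ge3$ has at most three neighbors outside $Y$, and the edges meeting $Y$ form a balanced graph.
\end{itemize}
\end{theorem}

In the original form of $(iii)$, $\Sigma$ is a $t$-sum, $t\le3$, of a balanced graph on more than $t$ vertices and a signed graph that is again unblocked and has no two disjoint odd cycles. The latter has at least three vertices, and $Y$ consists of the vertices outside it.

\paragraph{Claws and tripods.}
Let $T$ be a set of three vertices. A \emph{claw on $T$} is a subdivided $K_{1,3}$ with leaf set $T$. A \emph{tripod on $T$} consists of three internally disjoint paths between two vertices $p_1,p_2$, together with three disjoint, possibly trivial, paths to $T$. Each of the latter starts at an inner vertex of a different one of the former, and otherwise avoids them. A tripod is the union of two claws on $T$, with centers $p_1$ and $p_2$.

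\begin{theorem}[Robertson and Seymour~{\cite[(2.4)]{RS90}}]\label{thm:tripod}
Let $T$ be a set of three vertices of a graph $P$. Suppose that every non-empty $Y\subseteq V(P)\setminus T$ has at least three neighbors outside $Y$. Then $P$ contains a tripod on $T$, or $P$ embeds in a disk with $T$ on the boundary.
\end{theorem}

\section{Redrawing \iocro-Drawings on the Klein Bottle}\label{sec:redraw}

\subsection{Valid Pairs}

Call a pair $(\alpha,\beta)$ of signatures \emph{valid} if $G$ has a drawing in the plane with
\[
\cro(e,f)=\alpha(e)\alpha(f)+\beta(e)\beta(f)\qquad\text{for all independent edges $e,f$.}
\]
This is the crosscap representation of~\cite{SS13}. An \iocro-drawing on the Klein bottle gives a valid pair: let $\alpha$ and $\beta$ count passages through the two crosscaps, and replace the crosscaps by disks. Conversely, given a valid pair, add two crosscaps to the drawing and pull each edge through them as $\alpha$ and $\beta$ prescribe. This gives an \iocro-drawing on the Klein bottle in which a cycle $C$ has mod-$2$ homology class $(\alpha(C),\beta(C))$. If $\alpha=0$, one crosscap is enough.

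\begin{lemma}\label{lem:valid}
Let $(\alpha,\beta)$ be valid for $G$. The following hold, and also hold with $\alpha$ and $\beta$ exchanged.
\begin{itemize}
\item[$(i)$] Switching $\alpha$ preserves validity.
\item[$(ii)$] Deletions preserve validity, and so does contracting an edge on which $\alpha$ and $\beta$ vanish. Hence, after switching, every minor of $G$ inherits a valid pair.
\item[$(iii)$] If $\alpha$ is blocked, then $G$ is projective planar. If $\alpha$ and $\beta$ are both blocked, then $G$ is planar.
\item[$(iv)$] If $uv$ is an edge and $G-\{u,v\}$ is $\alpha$-balanced, then changing $\alpha(uv)$ preserves validity.
\item[$(v)$] Disjoint cycles $C,C'$ satisfy $\alpha(C)\alpha(C')=\beta(C)\beta(C')$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$. When switching at $v$, perform an $(f,v)$-move for each edge $f$ not at $v$ with $\alpha(f)=1$.

$(ii)$. Contract $uv$ by pulling $v$ along it. An edge avoiding $u$ and $v$ crosses $uv$ evenly, so pairs of edges that remain independent keep their crossing parity.

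$(iii)$. Switch so that $\alpha$ vanishes on $G-v$. Then $\alpha(e)\alpha(f)=0$ for all independent $e,f$, so $(0,\beta)$ is valid, and the Hanani-Tutte theorem for the projective plane~\cite{PSS09} applies. If $\beta$ is blocked too, then $(0,0)$ is valid, and Theorem~\ref{thm:unified} applies.

$(iv)$. Switch so that $\alpha$ vanishes on $G-\{u,v\}$. Then $\alpha(uv)$ does not affect any of the equations.

$(v)$. Two closed curves in the plane cross evenly.
\end{proof}

\subsection{Disjoint Odd Cycles}

The next lemma and its proof are adapted from the toroidal version in~\cite[Lemmas~3.4 and~3.8]{FPS}.

\begin{lemma}\label{lem:two}
If $(\alpha,\beta)$ is valid and $G$ has two disjoint $\alpha$-odd cycles, then $G$ embeds in the Klein bottle.
\end{lemma}

\begin{proof}
Let $C_1,C_2$ be the cycles, and take the drawing on the Klein bottle given by $(\alpha,\beta)$. By Lemma~\ref{lem:valid}$(v)$ both cycles have class $(1,1)$, so they are two-sided and homologically non-trivial. The following steps preserve these classes.

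Use flips at the vertices of $C_1\cup C_2$ so that each edge of these cycles crosses every other edge evenly. Pull the vertices of $C_1$ along it until all but one of its edges are free of crossings, and smooth the last edge $e$. Now $C_1$ is a simple closed curve. For each edge $f$ crossing $e$, cut $f$ at these crossings, and rejoin the ends in consecutive pairs along both sides of $e$. Crossing parities do not change, but $f$ may now consist of an arc and several closed curves. Since $C_1$ does not separate the surface, we can attach the closed curves to the arc by pairs of parallel curves that avoid $C_1$. This clears $C_1$ of crossings.

Treat $C_2$ in the same way, stopping before the closed curves are attached. Cutting the Klein bottle along $C_1$ gives an annulus in which $C_2$ is non-contractible, so $C_1\cup C_2$ splits the surface into two annuli. For each edge, attach the closed curves that lie in the same annulus as its arc, and discard the others. If two edges end up in the same annulus, their discarded parts were closed curves in the other annulus, and so crossed evenly. The drawing is therefore still \iocro.

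Cap one of the annuli with two disks. In the disk bounded by $C_i$, add a vertex joined to all of $V(C_i)$ by crossing-free spokes. Theorem~\ref{thm:unified} embeds the resulting graph in the sphere with the same rotations at the two new vertices. Redraw each edge of $C_i$ alongside the two spokes leading to its ends. Then $C_i$ bounds a disk containing only its spokes and their center. Removing the two disks leaves an embedding in the annulus with both boundary cycles oriented as before. Do the same for the other annulus, and glue the two back together.
\end{proof}

\section{Minimal Counterexamples}\label{sec:min}

In this section and the next, $G$ is a counterexample to Theorem~\ref{thm:klein} with as few vertices as possible.

\subsection{Blocking Vertices and Cuts}

\begin{lemma}\label{lem:tangled}
Let $(\alpha,\beta)$ be any valid pair for $G$.
\begin{itemize}
\item[$(i)$] Any two $\alpha$-odd cycles intersect, and so do any two $\beta$-odd cycles.
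\item[$(ii)$] None of $\alpha$, $\beta$ and $\alpha+\beta$ is blocked.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ is Lemma~\ref{lem:two}. By Lemma~\ref{lem:valid}$(iii)$, neither $\alpha$ nor $\beta$ is blocked. Suppose that $c$ blocks $\alpha+\beta$, and switch so that $\alpha=\beta$ on $G-c$. As in~\cite[Theorem~3.10]{FPS}, attach a new crossing-free triangle at $c$. Put $\alpha=\beta=1$ on one of its edges at $c$, and $\alpha=\beta=0$ on its other edges. The extended pair is valid. The triangle is $\alpha$-odd, and $G-c$ contains another $\alpha$-odd cycle. By Lemma~\ref{lem:two}, $G$ embeds in the Klein bottle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:3conn}
$G$ is $3$-connected.
\end{lemma}

\begin{proof}
Otherwise write $G=G_1\cup G_2$, where each $G_i$ has a vertex outside the other, and the number $t\le2$ of shared vertices is as small as possible. If $t=2$, let $u,v$ be the shared vertices and put $G_i^+=G_i+uv$. If $t\le 1$, put $G_i^+=G_i$. Each $G_i^+$ is a smaller minor of $G$, so it inherits a valid pair and embeds in the Klein bottle. Neither is planar, since otherwise $G$ would embed as well.

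By Lemma~\ref{lem:valid}$(iii)$ one of the signatures, say $\alpha$, is not blocked on $G_1^+$. If $t=2$, then $G_1-u$ has an $\alpha$-odd cycle, so $G_2-v$ is $\alpha$-balanced by Lemma~\ref{lem:tangled}$(i)$. If $t\le1$, the same reasoning shows that $G_2$ is $\alpha$-balanced. So $\alpha$ is blocked on $G_2^+$. Then $\beta$ is not blocked on $G_2^+$, and by symmetry $\beta$ is blocked on $G_1^+$. Both $G_i^+$ are therefore projective planar, and gluing their embeddings puts $G$ in the Klein bottle.
\end{proof}

\subsection{Patches}

For $X\subseteq V(G)$, a \emph{bridge} of $X$ is a component of $G-X$ together with its edges to $X$ and their ends in $X$, which are its \emph{feet}. Edges of $G[X]$ do not count as bridges. Call $X$ a \emph{core} for $\alpha$ if $|X|\ge3$ and every bridge of $X$ is $\alpha$-balanced and has exactly three feet. For example, $V(G)$ is a core. Choose a valid pair $(\alpha,\beta)$ and a core $X$ for $\alpha$ so that $|X|$ is minimum over all such choices.

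Form a signed multigraph $\Sigma$ from $G[X]$ and $\alpha$ as follows. For every bridge, join each two of its feet by an edge whose sign is the $\alpha$-value of the paths between them in the bridge. Then identify parallel edges of equal sign. In this way every bridge has an even triangle in $\Sigma$. A \emph{patch} is the union of all bridges with the same triangle. Patches are $\alpha$-balanced. The vertices of a patch other than its feet are its \emph{inner} vertices.

\begin{lemma}\label{lem:torso}
$\Sigma$ embeds in the projective plane so that the triangle of each patch bounds a disk face.
\end{lemma}

\begin{proof}
Clearly $\Sigma$ is connected. For $v\in X$, an $\alpha$-odd cycle of $G-v$ gives an odd closed walk in $\Sigma-v$, so the signature of $\Sigma$ is not blocked. Suppose that $\Sigma$ has two disjoint odd cycles, and choose them of minimum total length. They use at most one edge from the triangle of any bridge, since two such edges could be replaced by the third. Replacing edges by paths through bridges gives two disjoint $\alpha$-odd cycles in $G$, which is impossible. So Theorem~\ref{thm:slilaty} applies.

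Suppose there is a set $Y$ as in its case $(iii)$. Switch so that all edges of $\Sigma$ meeting $Y$ have sign $0$. If a bridge has a foot in $Y$, then two, and hence all three, edges of its triangle have sign $0$. Switching at its inner vertices makes $\alpha$ vanish on it. Every new bridge of $X\setminus Y$ is therefore $\alpha$-balanced. Its feet are among the neighbors of $Y$ in $\Sigma$, so it has exactly three feet by Lemma~\ref{lem:3conn}. Then $X\setminus Y$ is a smaller core. Hence no such $Y$ exists.

In case $(ii)$ there are no bridges, and $G=K_5$ is not a counterexample. So case $(i)$ holds, and the triangle of each patch bounds a disk. There are no vertices inside the disk, since they would form a set $Y$ as above. There are no edges inside it, since parallel edges have different signs.
\end{proof}

\begin{lemma}\label{lem:moebius}
Let $P$ be a patch with feet $T$. Then $G$ has a claw on $T$ \emph{outside} $P$, meaning that it avoids the inner vertices of $P$. Moreover, $P$ embeds in a M\"obius band with $T$ on the boundary.
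\end{lemma}

\begin{proof}
Suppose $V(P)=V(G)$, and switch so that $\alpha$ vanishes on $P$. The remaining edges lie in $G[T]$ and are pairwise adjacent. Then $(0,\beta)$ is valid, contrary to Lemma~\ref{lem:tangled}$(ii)$. So $G-T$ has a component outside $P$. By Lemma~\ref{lem:3conn} it is adjacent to all of $T$, and so gives a claw $Y$. On $P\cup Y$ the signature $\alpha$ is blocked by the center of $Y$, so $P\cup Y$ is projective planar. From such an embedding remove a thin disk around $Y$ that meets $P$ exactly in $T$.
\end{proof}

A patch is \emph{flat} if it embeds in a disk with its feet on the boundary. The \emph{type} of a claw on $T$ is the vector of $\beta$-values of its three legs, viewed in $\F_2^T$ modulo the all-one vector. There are four types.

\begin{lemma}\label{lem:nonflat}
Let $P$ be a patch with feet $T$ that is not flat. We can write $T=\{a,b,c\}$ so that:
\begin{itemize}
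\item[$(i)$] $P$ contains two claws on $T$ of different types, and no claw on $T$ outside $P$ has either type;
\item[$(ii)$] each of $P-a$ and $P-b$ contains a $\beta$-odd cycle;
\item[$(iii)$] for every claw $Y$ on $T$ outside $P$, the $a,b$-path in $Y$ forms a $\beta$-odd cycle with some path in $P-c$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:3conn} and Theorem~\ref{thm:tripod}, $P$ contains a tripod on $T$. Let $Y_1,Y_2$ be its two claws, and let $Y$ be any claw on $T$ outside $P$. The graph $Y_1\cup Y_2\cup Y$ is a subdivision of $K_{3,3}$ on which $\alpha$ is blocked by the center of $Y$. By Lemma~\ref{lem:valid}$(iii)$, $\beta$ is not blocked on it. If two of the three claws had the same type, the center of the third would block $\beta$. This proves $(i)$.

The types of $Y_1$ and $Y_2$ differ by the unit vector of a single foot, which we call $c$. The two cycles of the tripod that use the $p_1,p_2$-path belonging to $c$ are then $\beta$-odd. One avoids $a$ and the other avoids $b$, which proves $(ii)$. By $(i)$, the types of $Y$ and $Y_1$ differ by the unit vector of $a$ or of $b$. So their $a,b$-paths form a $\beta$-odd cycle, which proves $(iii)$.
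\end{proof}

\section{Hanani-Tutte on the Klein Bottle}\label{sec:klein}

We now prove Theorem~\ref{thm:klein}. Start with the embedding of $\Sigma$ from Lemma~\ref{lem:torso}. Every flat patch can be drawn in its face. By Lemma~\ref{lem:moebius}, any other patch can be drawn in its face once we add a crosscap there. Since $G$ does not embed in the Klein bottle, there must be two patches $P\ne P'$ that are not flat. Label their feet $T=\{a,b,c\}$ and $T'=\{a',b',c'\}$ as in Lemma~\ref{lem:nonflat}. We distinguish two cases, and reach a contradiction in each.

\subsection*{CASE (A): $T=T'$.}

By Lemma~\ref{lem:nonflat}$(i)$, two claws in $P$ and two claws in $P'$ have four different types. A component of $G-T$ outside $P\cup P'$ would give a claw of a fifth type. Hence $G=P\cup P'\cup G[T]$.

As both patches are $\alpha$-balanced, we can switch so that $\alpha$ vanishes on $P$ and on $P'-w$ for some $w\in T$. Let $T=\{u,v,w\}$. The graph $G-\{u,v\}$ is $\alpha$-balanced, because it consists of subgraphs of $P$ and $P'$ that share only $w$. If $uv$ is an edge, Lemma~\ref{lem:valid}$(iv)$ therefore lets us set $\alpha(uv)=0$. Now $w$ blocks $\alpha$, contrary to Lemma~\ref{lem:tangled}$(ii)$.

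\subsection*{CASE (B): $T\ne T'$.}

\paragraph{The vertices $c$ and $c'$ coincide.}
By Lemmas~\ref{lem:nonflat}$(ii)$ and~\ref{lem:tangled}$(i)$, each of $\{a,c\}$, $\{b,c\}$ meets each of $\{a',c'\}$, $\{b',c'\}$. If $c\notin T'$, this forces $a=c'=b$. So $c\in T'$, and likewise $c'\in T$. If $c\ne c'$, we may assume that $c=a'$ and $c'=a$. Since $\{b,c\}$ meets $\{b',c'\}$, we get $b=b'$ and $T=T'$. Hence $c=c'$, and $\{a,b\}\neq\{a',b'\}$.

\paragraph{The graph $G-c$ is a ring of four parts.}
Obtain $F$ from $G-c$ by deleting the inner vertices of $P$ and $P'$, and the edges $ab$ and $a'b'$ if present. We claim that $F$ has no $a,b$-path and no $a',b'$-path.

Otherwise let $Q$ be a shortest path of either kind, say an $a,b$-path. It cannot contain both $a'$ and $b'$, so say it avoids $a'$. It has inner vertices, and these lie in a component of $G-T$ outside $P$. That component is adjacent to $c$, so $Q$ extends to a claw on $T$ outside $P$. By Lemma~\ref{lem:nonflat}$(iii)$ there is a $\beta$-odd cycle in $Q\cup(P-c)$. It is disjoint from the $\beta$-odd cycle in $P'-b'$. This contradiction proves the claim.

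Since $G-c$ is $2$-connected, it has a cycle through an inner vertex of $P$ and an inner vertex of $P'$. So, after exchanging $a'$ and $b'$ if necessary, $F$ has a component $R$ containing $a,a'$ and a different component $R'$ containing $b,b'$. It has no other components, as $G-c$ is connected. Let $B$ be $P-c$ together with $ab$, if that edge exists, and define $B'$ similarly. Then $G-c$ consists of the four parts $R,B,R',B'$, joined cyclically at $a,b,b',a'$. If $a=a'$, then $R$ is a single vertex by $2$-connectivity, and similarly for $R'$.

\paragraph{All four parts are $\beta$-balanced.}
The part $R$ is disjoint from $P-a$, and $R'$ is disjoint from $P-b$. The part $B$ is disjoint from $P'-b'$ if $a\ne a'$, and from $P'-a'$ if $b\ne b'$. The situation for $B'$ is symmetric. So each part is disjoint from a $\beta$-odd cycle, and Lemma~\ref{lem:tangled}$(i)$ applies.

\paragraph{We may assume that $B$ and $B'$ are $\alpha$-balanced.}
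Suppose that $B$ is not. Then $ab$ is an edge, and all cycles through it in $P+ab$ are $\alpha$-odd. Also $G-V(B)$ is $\alpha$-balanced. The graph $G-\{a,b\}$ is the union of $G-V(B)$ and $P-\{a,b\}$, which share only $c$, so it is $\alpha$-balanced too. By Lemma~\ref{lem:valid}$(iv)$ we may change $\alpha(ab)$, which balances $B$. Treat $B'$ in the same way. These changes affect neither $\beta$ nor the bridges of $X$. So $X$ is still a core of minimum size, and Lemma~\ref{lem:tangled} applies to the new pair.

\paragraph{There is a smaller core.}
The cycles lying in single parts span a subspace of codimension at most one in the cycle space of $G-c$. If $R$ and $R'$ were both $\alpha$-balanced, then $(\alpha,\beta)$ would take at most one non-zero value on the cycles of $G-c$. Then $c$ would block one of $\alpha$, $\beta$ and $\alpha+\beta$, contrary to Lemma~\ref{lem:tangled}$(ii)$. So we may assume that $R$ contains an $\alpha$-odd cycle. In particular, $a\ne a'$.

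Let $X'=X\setminus V(R')$. This set contains $a,a',c$ but not $b$. The vertices of $R'$ and the inner vertices of $P$ and $P'$ form one component of $G-X'$. Its bridge $O$ has feet $a,a',c$. Every other bridge of $X'$ is a bridge of $X$.

The graph $O-\{a,a'\}$ is disjoint from $R$, so we can switch to make $\alpha$ vanish on it. The edges of $O$ at $a$ are those of $P$ and possibly $ab$. They all have the same sign, because $P\cup B$ is $\alpha$-balanced and $P-a$ is connected. The same holds at $a'$. Switching at $a$ and $a'$ as needed makes $\alpha$ vanish on $O$. So $X'$ is a core smaller than $X$. This contradiction completes the proof of Theorem~\ref{thm:klein}.\qed

\section{Counterexamples from Codes}\label{sec:counter}

\subsection{Trail Systems}

A \emph{trail system} is a connected loopless multigraph $W$ whose edges are partitioned into closed trails, each with a direction. This directs the edges of $W$. If there are $k$ trails, put
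\[
\rho=|E(W)|-|V(W)|-k+2.
\]
We associate three graphs with the system.
\begin{itemize}
\item The bipartite multigraph $H$ has the vertices of $W$ and one \emph{hub} for each trail. Each passage of a trail through a vertex $v$ gives a \emph{leg} $j$ from the hub to $v$. We write $j^-$ and $j^+$ for the edges of $W$ by which this passage enters and leaves $v$. The trail orders the legs at its hub cyclically. The cycle space of $H$ has dimension $\rho-1$.
\item Let $\ell$ be the maximum of $5$ and the lengths of the trails. The graph $G_s$ is obtained from $H$ by replacing each hub with a cylindrical grid, which has $s$ \emph{rings} of length $\ell$, and $\ell$ \emph{columns} indexed by $\Z_\ell$. The legs are attached, in their cyclic order, to distinct vertices of the first ring.
\item If $k=2$, the graph $G_s^*$ is obtained from $G_s$ by joining the last vertex of column $i$ in one cylinder to the last vertex of column $-i$ in the other, for every $i\in\Z_\ell$.
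\end{itemize}
Since $W$ has no loops, $G_s$ and $G_s^*$ are triangle-free.

\begin{lemma}\label{lem:lower}
The following hold for all sufficiently large $s$.
\begin{itemize}
\item[$(i)$] If every partition of $E(W)$ into closed trails, ignoring directions, has at most $\nu$ parts, then $G_s$ has Euler genus at least $\rho-\nu$.
\item[$(ii)$] If $k=2$ and every partition of $E(W)$ into directed closed trails has at most $\nu$ parts, then $G_s^*$ has genus at least $1+(\rho-\nu)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an embedding in a surface $S$ of minimum Euler genus for $(i)$, and of minimum orientable genus for $(ii)$. It is cellular, and we may assume that the Euler genus of $S$ is at most $\rho+2$. Every face has length at least $4$. By Euler's formula,
\[
\sum_{\text{faces}}(\text{length}-4)=4|V|-2|E|-4\chi(S),
\]
which is bounded independently of $s$. So for large $s$, each cylinder has a ring, at distance at least two from its ends, that meets only faces of length $4$. The only $4$-cycles through a vertex of this ring are its four grid squares, so all four bound faces. The squares between this ring and the next one therefore form an annulus in $S$.

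For $(i)$, cut $S$ along the middle of each of these $k$ annuli and cap the holes with disks. Put each hub in the cap facing the first ring of its cylinder, and extend its legs to it along the columns. This embeds $H$ in a component $S'$ of the new surface, whose Euler genus is at most that of $S$. The rotation at each hub is the order of its trail, or the reverse. So the corners at the hubs correspond to the edges of $W$, and the facial walks of $H$ partition $E(W)$ into closed trails. There are thus at most $\nu$ facial walks. As $H$ has $|V(W)|+k$ vertices and $|E(W)|$ edges, the Euler genus of $S'$ is at least $\rho-\nu$.

For $(ii)$, the two cylinders form one long cylinder. Cut along only one annulus, and put the two hubs in the two caps. Since $H$ is connected, so is the new surface $S'$, and its genus is one less than that of $S$. The two caps see the columns of the long cylinder in opposite cyclic orders. Because column $i$ was joined to column $-i$, we can orient $S'$ so that the rotations at both hubs follow their trails. The facial walks now give directed closed trails, and again $S'$ has Euler genus at least $\rho-\nu$.
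\end{proof}

In an \iocro-drawing, the role of the faces can be taken over by a code. Call a linear subspace $\K\subseteq\F_2^{E(W)}$ \emph{admissible} if the following hold at every vertex $v$ of $W$.
\begin{itemize}
\item[(a)] $\sum_{e\ni v}\xi(e)\xi'(e)=0$ for all $\xi,\xi'\in\K$.
\item[(b)] If $\xi\in\K$ and $\xi(j^-)=\xi(j^+)$ for all legs $j$ at $v$, then $\xi$ is constant on the edges at $v$.
\end{itemize}
Call it \emph{orientable} if in addition, at every vertex $v$,
\begin{itemize}
\item[(c)] every $\xi\in\K$ has the same number of ones, modulo $4$, on the edges entering $v$ as on those leaving $v$.
\end{itemize}

\begin{lemma}\label{lem:upper}
If $\K$ is admissible, then $G_s$ has an \iocro-drawing on a surface of Euler genus at most $\rho-\dim\K$. If $\K$ is also orientable and $k=2$, then $G_s^*$ has $\Z_2$-genus at most $1+(\rho-\dim\K)/2$.
\end{lemma}

\begin{proof}
Draw $H$ in the plane so that the clockwise rotation at each hub follows its trail. View $\cro$ as an alternating bilinear form on $\F_2^{E(H)}$, and let $Z$ be the cycle space of $H$. We first change this form, only on pairs of legs with the same end in $W$, so that it has small rank on $Z$.

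For $\xi\in\K$ define $z=z(\xi)$ by $z_j=\xi(j^-)+\xi(j^+)$. It has even degree at every hub, and by (a) at every vertex of $W$, so $z\in Z$. Two-color the complement of the drawing of $z$, with the color changing across each edge of $z$. At a hub, the corner corresponding to $e\in E(W)$ has color $\xi(e)$, up to a constant depending on the hub. Number the legs at each $v\in V(W)$ counterclockwise, and follow the left side of a leg $j$ from its hub to its end $v$. Up to constants depending on the two ends, the color starts as $\xi(j^-)$ and ends as $\sum_{i<j}z_i$, where $i$ ranges over legs at $v$. It changes at each crossing with $z$. The constants cancel when we sum over the legs of any $z'\in Z$. Hence
\[
\cro(z,z')=\sum_{v\in V(W)}A_v(z,z'),\qquad\text{where}\quad
A_v(z,z')=\sum_{j\text{ at }v}z'_j\Bigl(\xi(j^-)+\sum_{i<j}z_i\Bigr).
\]
By (b), for $z'$ of even degree at $v$, the value $A_v(z,z')$ depends only on the restrictions of $z$ and $z'$ to the legs at $v$. If $z'=z(\xi')$, then, with all sums taken over legs at $v$,
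\begin{align*}
A_v(z,z')+A_v(z',z)&=\sum_j\bigl(z'_j\xi(j^-)+z_j\xi'(j^-)+z_jz'_j\bigr)\\
&=\sum_j\bigl(\xi(j^-)\xi'(j^-)+\xi(j^+)\xi'(j^+)\bigr)=0
\end{align*}
by (a). So $A_v$ is a bilinear map on $U\times U'$, for certain subspaces $U\subseteq U'$, and it is symmetric on $U\times U$. It therefore extends to a symmetric form on all vectors indexed by the legs at $v$.

Let $p$ and $p'$ count the legs at $v$ for which $(\xi(j^-),\xi(j^+))$ is $(1,0)$ and $(0,1)$, respectively. Then $A_v(z,z)\equiv p+\binom{p+p'}2\equiv(p-p')/2\pmod 2$. Under (c) this vanishes, and we choose the extension to be alternating.

The form $A=\cro+\sum_vA_v$ satisfies $A(z(\xi),z')=0$ for all $\xi\in\K$ and $z'\in Z$. By (b) and the connectivity of $W$, $z(\xi)=0$ only if $\xi$ is constant. So the rank $r$ of $A$ on $Z$ satisfies
\[
r\le(\rho-1)-(\dim\K-1)=\rho-\dim\K.
\]

We turn $A$ into a drawing by the method of~\cite{SS13,FK19b}. Let $\pi$ be a linear projection onto $Z$, and put $A'(\cdot,\cdot)=A(\pi\,\cdot,\pi\,\cdot)$. Then $A'$ has rank $r$, and $A+A'$ vanishes on $Z\times Z$. The annihilator of $Z$ is spanned by the functionals $\delta_u$, $u\in V(H)$, which sum the coordinates of the legs at $u$. Hence $A+A'$ is a sum of forms $\delta_u\otimes j+j\otimes\delta_u$, where the leg $j$ stands for its coordinate functional, and of forms $\delta_u\otimes\delta_u$. The second kind is not needed if $A$ is alternating. A $(j,u)$-move adds a form of the first kind to the crossing parities of distinct legs. Reversing the rotation at $u$ by flips adds one of the second kind. We thus obtain a plane drawing with $\cro(i,j)=A'(i,j)$ whenever the legs $i,j$ have different ends in $W$.

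By the classification of symmetric forms over $\F_2$, the non-degenerate quotient of $A'$ is the mod-$2$ intersection form of a surface $S$ of Euler genus $r$, and $S$ is orientable if $A'$ is alternating. So there are closed curves $\gamma_j$ in $S$ such that $\gamma_i$ and $\gamma_j$ have crossing parity $A'(i,j)$. Put the plane drawing in a disk that avoids these curves, and join each leg $j$ to $\gamma_j$ by a pair of parallel curves. Legs with different ends in $W$ now cross evenly. The rotation at each hub is the order of its trail or the reverse, so we can replace the hubs by small crossing-free cylinders. This is an \iocro-drawing of $G_s$ on $S$.

Under (c), $S$ is orientable and no rotation was reversed. If $k=2$, one more handle, between the disks bounded by the two last rings, carries the additional edges of $G_s^*$ and keeps the surface orientable.
\end{proof}

\subsection{Orientable Surfaces}

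The counterexample on $M_3$ is a long cylindrical grid with six columns, together with three further vertices $v_0,v_1,v_2$. Column $i$ is joined to $v_{i\bmod3}$ at one end, and to $v_{-i\bmod3}$ at the other.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $W$ have vertices $v_i$, $i\in\Z_3$, and an edge $(i,p)$ from $v_i$ to $v_{i+1}$ for each $p\in\F_4$. Fix $\omega\in\F_4\setminus\F_2$, and define the trails by the successor rule
\[
(0,p)\mapsto(1,\omega p),\qquad(1,p)\mapsto(2,\omega p),\qquad(2,p)\mapsto(0,\omega p+1).
\]
Three steps take $(0,p)$ to $(0,p+1)$. So there are two trails of length $6$, and $\rho=12-3-2+2=9$.

Let $\Tr\colon\F_4\to\F_2$ be the trace, and let $\K$ consist of the functions
\[
\xi(i,p)=\Tr(tp)+\varepsilon_i,\qquad t\in\F_4,\quad\varepsilon_0,\varepsilon_1,\varepsilon_2\in\F_2.
\]
Then $\dim\K=5$. If $\xi'$ has parameter $t'$, then $\sum_p\xi(i,p)\xi'(i,p)$ is $1$ exactly when $t,t'$ are linearly independent over $\F_2$. This does not depend on $i$, which gives (a). The hypothesis of (b) at $v_i$ forces $t=t\omega$, hence $t=0$ and $\varepsilon_{i-1}=\varepsilon_i$. So (b) holds. On each set of four parallel edges, $\xi$ has two ones if $t\ne0$, and zero or four if $t=0$. So (c) holds.

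By Lemma~\ref{lem:upper}, $G_s^*$ has an \iocro-drawing on $M_3$. Directed closed trails of $W$ have length at least $3$, so Lemma~\ref{lem:lower}$(ii)$ applies with $\nu=4$. For large $s$ the genus of $G_s^*$ is at least $1+5/2$, and hence at least $4$. For $g>3$, add $g-3$ disjoint copies of $K_5$, and use that genus is additive over components~\cite{BHKY62}.
\end{proof}

\begin{theorem}\label{thm:gap}
For every $t\ge2$ there is a graph of $\Z_2$-genus at most $3t+1$ and genus at least $7t-3$.
\end{theorem}

\begin{proof}
Obtain $W$ from a directed cycle of length $2t$ by replacing each edge with a class of eight parallel edges, indexed by $\Z_7\cup\{\infty\}$. The trails keep their index at all vertices but one, where they add $1$ to it (fixing $\infty$). Then $k=2$ and $\rho=14t$.

Let $\mathcal H_1$ and $\mathcal H_2$ be the extended Hamming codes spanned by the translates of $\{1,2,4,\infty\}$ and of $\{3,5,6,\infty\}$, respectively. Both are translation-invariant and self-dual of dimension $4$, and all their weights are divisible by $4$. They share only the two constant words. Let $\K$ be the direct sum of $\mathcal H_1$ and $\mathcal H_2$ placed alternately on the $2t$ classes. The listed properties give (a), (b) and (c), and $\dim\K=8t$. Apply Lemma~\ref{lem:upper}, and Lemma~\ref{lem:lower}$(ii)$ with $\nu=8$.
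\end{proof}

\subsection{Non-Orientable Surfaces}

On a non-orientable surface, faces need not respect the directions in $W$, so we need a graph without short cycles. Let $q=2^n$, and let $W_q$ be the incidence graph of the points $(x,y)\in\F_q^2$ and the lines $y=ax+b$. It is connected and $q$-regular, and it has no cycle of length less than $6$. We identify its $q^3$ edges with the triples $(x,a,b)$.

\begin{lemma}\label{lem:code}
For all sufficiently large $n$ divisible by $3$, there is a subspace $\K\subseteq\F_2^{E(W_q)}$ that satisfies (a) at every vertex and has $\dim\K>q^3/6$.
\end{lemma}

We first show how this gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:nonor}]
We have to choose trails in $W_q$ for which (b) holds. We claim that the coordinates of any self-orthogonal binary code $\mathcal C$ of even length can be paired so that every codeword that is constant on each pair is constant.

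We may add the all-one word to $\mathcal C$. The claim is trivial for length $2$. For greater length, choose coordinates $i,j$ such that the word with support $\{i,j\}$ is not in $\mathcal C$. They exist because the words with supports $\{1,2\}$ and $\{1,3\}$ are not orthogonal. Take the codewords that agree at $i$ and $j$, and delete these two coordinates. The result is self-orthogonal. Pair its coordinates by induction, and add the pair $\{i,j\}$. A codeword that is constant on each pair is then constant outside $\{i,j\}$. After adding the all-one word if necessary, its support is empty or $\{i,j\}$, and the latter is excluded. This proves the claim.

Apply the claim to the restriction of $\K$ to the edges at each vertex of $W_q$. The pairings partition $E(W_q)$ into closed trails, which we direct arbitrarily, and $\K$ is admissible for this system. By Lemma~\ref{lem:upper}, $G_s$ has an \iocro-drawing on a surface of Euler genus $r\le\rho-\dim\K$. By Lemma~\ref{lem:lower}$(i)$, for large $s$ the Euler genus of $G_s$ is at least $\rho-q^3/6>r$.

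Let $h\ge h_0=r+1$, and add $h-r$ disjoint copies of $K_5$, each with its own crosscap. The new graph has an \iocro-drawing on $N_h$. Euler genus is additive over components~\cite{M87}, so its Euler genus exceeds $h$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:code}}

We construct a basis of the $\F_q$-valued functions on $E(W_q)$, and select more than a sixth of it.

\paragraph{A basis.}
In $\F_2[x,a,b]$ put $y=ax+b$ and
\[
\Phi=\{1,\ x,\ y,\ xy,\ a,\ b,\ ab,\ yb\}.
\]
For $\varphi=(\varphi_0,\dots,\varphi_{n-1})\in\Phi^n$ let $F_\varphi=\prod_i\varphi_i^{2^i}$. (These products are modeled on Steinberg's tensor product theorem.) We claim that the $8^n=q^3$ functions $F_\varphi\colon\F_q^3\to\F_q$ form a basis.

The eight square-free monomials are a basis of $\F_2[x,a,b]$ over its subring of squares. The identities
\[
y=ax+b,\qquad xy=bx+x^2\cdot a,\qquad yb=axb+b^2\cdot1
\]
show that $\Phi$ is such a basis too. By iteration, every polynomial $f$ can be written as $\sum_\varphi g_\varphi^{\,q}F_\varphi$. Give $x,a,b$ the degrees $1,1,2$. All members of $\Phi$ are then homogeneous, so we may assume that no summand has larger degree than $f$. As a function, $f$ equals $\sum_\varphi g_\varphi F_\varphi$. Each summand here is a constant multiple of $F_\varphi$ or has smaller degree than $f$. By induction on the degree, the $F_\varphi$ span all monomials, and hence all functions. This proves the claim.

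\paragraph{Orthogonality.}
Associate with $\varphi$ two sequences $u,v\in\{\pm1\}^{\Z_n}$ by
\[
u_i=1\iff\varphi_i\in\{x,y,xy,yb\},\qquad v_i=1\iff\varphi_i\in\{a,b,ab,yb\}.
\]
The edges at a line $(a,b)$ are parametrized by $x$. On them $\varphi_i$ is a polynomial in $x$ of degree at most $2$, and it is constant if $u_i=-1$. The edges at a point $(x,y)$ are parametrized by $a$, with $b=y+ax$. On them $\varphi_i$ is a polynomial in $a$ of degree at most $2$, and it is constant if $v_i=-1$.

Write $u(I)=\sum_{i\in I}u_i$, and let $u',v'$ belong to $\varphi'$. We claim that if $F_\varphi F_{\varphi'}$ has non-zero sum over the edges at some line, then
\begin{equation}\label{eq:interval}
u(I)+u'(I)\ge-10\qquad\text{for every cyclic interval $I\subseteq\Z_n$, including $I=\Z_n$.}
\end{equation}
The same proof will give the corresponding statement for points, with $v,v'$.

The sum $\sum_{x\in\F_q}x^e$ vanishes unless $e$ is a positive multiple of $q-1$. So some such multiple has the form $e=\sum_i(e_i+e_i')2^i$, where $e_i,e_i'\in\{0,1,2\}$, and $e_i=0$ if $u_i=-1$, and $e'_i=0$ if $u'_i=-1$. Represent each non-zero term $e_i2^i$ or $e'_i2^i$ by a token on position $i$ or $i+1$ of $\Z_n$, where a token on position $j$ has value $2^j$ modulo $q-1$. Position $j$ starts with $t_j\le4$ tokens.

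While possible, replace two tokens on one position by a single token on the next. The total value modulo $q-1$ is preserved, and some token remains. So at the end there is exactly one token on every position. If $c_j$ replacements were made at position $j$, then $t_j+c_{j-1}-2c_j=1$. Considering the largest $c_j$ shows that all $c_j\le3$. Summing over $I$ gives
\[
|I|\le3+\sum_{j\in I}t_j\le5+|\{i\in I:u_i=1\}|+|\{i\in I:u'_i=1\}|,
\]
which is~\eqref{eq:interval}.

\paragraph{The code.}
Put $\Psi(u)=\max_Iu(I)+\min_Iu(I)$, where $I$ ranges over the cyclic intervals of length $n/3$. Call $\varphi$ \emph{good} if
\[
\Psi(u)<-10\qquad\text{and}\qquad v(\Z_n)<-5.
\]
Applying~\eqref{eq:interval} to an interval minimizing $u(I)$, and to one minimizing $u'(I)$, gives $\Psi(u)+\Psi(u')\ge-20$. So if $\varphi$ and $\varphi'$ are good, then $F_\varphi F_{\varphi'}$ sums to zero at every line. Taking $I=\Z_n$ shows that it also sums to zero at every point.

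Let $\mathcal V$ be the $\F_q$-span of the $F_\varphi$ with $\varphi$ good. Squaring the function $F_\varphi$ shifts $\varphi$ cyclically, and this preserves goodness. So $\mathcal V$ is closed under squaring, and hence under applying the trace $\F_q\to\F_2$ to all values. Every $f\in\mathcal V$ is a linear combination of the traces of its scalar multiples. Therefore the $\F_2$-valued functions in $\mathcal V$ span $\mathcal V$. They form a binary code $\K$ that satisfies (a), and $\dim\K$ is at least the number of good $\varphi$.

\paragraph{Counting.}
Choose $\varphi\in\Phi^n$ uniformly at random. We must show that it is good with probability greater than $1/6$. The pairs $(u_i,v_i)$ are independent and identically distributed, with means $0$, variances $1$ and covariance $-1/2$. By Donsker's theorem their partial sums, divided by $\sqrt n$, converge in distribution to standard Brownian motions $U,V$ on $[0,1]$ with correlation $-1/2$.

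The Brownian bridge $B_t=U_t-tU_1$ is independent of $(U_1,V_1)$. Extend it periodically, and put
\[
R=-\tfrac32\Bigl(\max_t\,(B_{t+1/3}-B_t)+\min_t\,(B_{t+1/3}-B_t)\Bigr).
\]
Then $(\Psi(u),v(\Z_n))/\sqrt n$ converges in distribution to $(\frac23(U_1-R),V_1)$. Neither coordinate of the limit has an atom, so the probability of being good tends to $\Pr(U_1<R,\ V_1<0)$.

Replacing $B$ by $-B$ shows that $R$ is symmetric. Moreover, $R$ is a continuous function of $B$. It is non-zero at the piecewise linear path through $(0,0)$, $(1/3,1)$ and $(1,0)$, where the maximum is $1$ and the minimum is $-1/2$. Since the Brownian bridge has full support, $\Pr(R\ne0)>0$.

Let $\theta(r)=\Pr(U_1<r,\ V_1<0)$. The Gaussian quadrant formula gives
\[
\theta(0)=\frac14+\frac{\arcsin(-1/2)}{2\pi}=\frac16.
\]
The function $p(t)=\Pr(V_1<0\mid U_1=t)$ is strictly increasing. So for $r>0$,
\[
\theta(r)+\theta(-r)-2\theta(0)=\frac1{\sqrt{2\pi}}\int_0^r\bigl(p(t)-p(-t)\bigr)e^{-t^2/2}\,dt>0.
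\]
By the independence and symmetry of $R$, the limiting probability is $\mathbb E\,\theta(R)>1/6$. This proves Lemma~\ref{lem:code}.\qed

\section{Applications and Open Questions}

\subsection*{Adjacent Crossings and Crossing Numbers}

By Theorem~\ref{thm:klein}, a graph that can be drawn on the Klein bottle with crossings only between adjacent edges embeds there. This is the Klein bottle case of a conjecture in~\cite[Section~7]{FPS}. Our counterexamples do not decide that conjecture for other surfaces, since they allow independent edges to cross. The toroidal crossing lemma of~\cite{FPS} also carries over.

\begin{corollary}
In any drawing on the Klein bottle of a graph with $n$ vertices and $m\ge4n$ edges, at least $m^3/(64n^2)$ pairs of independent edges cross oddly.
\end{corollary}

\begin{proof}
Suppose there are $c$ such pairs. Deleting one edge from each leaves a graph that embeds, by Theorem~\ref{thm:klein}, so $c\ge m-3n$. Apply this inequality to the subdrawing obtained by keeping each vertex independently with probability $p=4n/m$. Taking expectations gives $p^4c\ge p^2m-3pn$.
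\end{proof}

\subsection*{The Remaining Surfaces}

\begin{question}
Does the Hanani-Tutte theorem hold on the double torus?
\end{question}

\begin{question}
What is the least $h$ for which the theorem fails on $N_h$? Does it hold on $N_3$?
\end{question}

An effective version of the counting step in Lemma~\ref{lem:code} would give an explicit $h_0$, though presumably a very large one.

\subsection*{Approximate Versions}

Fulek and Kyn\v{c}l~\cite{FK18} bounded the genus by a function of the $\Z_2$-genus, relying on an unpublished result of Robertson and Seymour. Theorem~\ref{thm:gap} limits how good such a bound can be.

\begin{question}
Is the genus at most a constant multiple of the $\Z_2$-genus? If so, is $7/3$ the right constant?
\end{question}

\end{document}
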